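# Global well-posedness of the viscous Camassa–Holm equations below the exponent $s=n/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Lin and Tong proved global well-posedness in $D(A)$ for the viscous Camassa–Holm (LANS-$\alpha$) equations with dissipation $A^s$, $n/4\le s<1$, and suggested that this range is sharp. We go below it in each of their settings. For axisymmetric data on $\mathbb R^3$, of any size and with any swirl, $s>1/3$ suffices in place of $s\ge3/4$. On $\mathbb R^2$, every $s>0$ suffices. Without symmetry, on bounded domains and on the whole space in both dimensions, we treat data of size $c\nu/(n/4-s)$, and also arbitrary data for logarithmically supercritical dissipation.

## 1. Introduction

Let $n\in\{2,3\}$, and let $\Omega$ be $\mathbb R^n$ or a smooth bounded domain. Let $\mathcal P$ be the Leray projection and $A=-\mathcal P\Delta$ the Stokes operator with the no-slip condition. For $\alpha,\nu>0$ we study
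$$
\partial_tv+\mathcal P\Big(u\cdot\nabla v+\sum_jv_j\nabla u_j\Big)+\nu Mv=0,\qquad v=(1+\alpha^2A)u,\qquad u(0)=u_0. \tag{1.1}
$$
For $M=A^s$ this is the equation of [GLT], in the form derived in Section 2 of that paper.

Put $[a,b]=a\cdot\nabla b-b\cdot\nabla a$. A *strong solution* on $[0,T]$ is a field $u\in C([0,T];D(A))$ with $M^{1/2}v\in L^2(0,T;L^2)$ such that
$$
\frac d{dt}\langle v,\phi\rangle+\nu\langle v,M\phi\rangle=\langle v,[u,\phi]\rangle\qquad\text{for all }\phi\in D(A). \tag{1.2}
$$
For $M=A^s$ this is the class $C_tD(A)\cap L^2_tD(A^{1+s/2})$ of [GLT], in which the boundary conditions $u=A^su=0$ hold automatically.

### Previous results

The classical case $s=1$ goes back to [FHT, MS]. Gan, Lin and Tong [GLT] proved local well-posedness in $D(A)$ for $1/2\le s<1$, and global well-posedness for $n/4\le s<1$. The energy is scale-critical at $s=n/4$. Later work on higher regularity [GHMW] keeps the restriction $s\ge n/4$, and to our knowledge this has remained the best range for large data.

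There are results past the critical exponent for related equations.

- Tao [T] and Barbato–Morandin–Romito [BMR] treated logarithmically supercritical hyperdissipative Navier–Stokes equations. The paper [BMR] also covers the Leray-$\alpha$ model, which lacks the stretching term in (1.1). Both use Fourier analysis on domains without boundary.
- Global regularity in a data-dependent interval of supercritical exponents is known for SQG [CZV] and for hyperdissipative Navier–Stokes on $\mathbb R^3$ [CH].
- The inviscid Euler-$\alpha$ equations have global solutions in the plane (see [LT]) and for axisymmetric flows without swirl [JNTX]. These results need assumptions on $\operatorname{curl}v_0$ that $u_0\in D(A)$ does not provide.

### New results

In view of [GLT], we consider only $s\le n/4$.

**Theorem 1.** *Let $M=A^s$ with $s\le n/4$, and let $u_0\in D(A)$. Then (1.1) has a unique global strong solution in each of the following cases.*

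**(a)** *$\Omega=\mathbb R^2$ and $s>0$.*

**(b)** *$\Omega=\mathbb R^3$, $u_0$ is axisymmetric with arbitrary swirl, and $s>1/3$. If there is no swirl, $s>1/4$ suffices.*

**(c)** *$\Omega$ is $\mathbb R^n$ or any smooth bounded domain, $s\ge \frac n4-\frac1{16}$, and*
$$
\Big(\frac n4-s\Big)\|u_0\|_{D(A^{1/2+n/4-s})}\le c\,\nu .
$$
*Here $c=c(\Omega,\alpha)>0$ does not depend on $s$.*

The condition in (c) is empty at $s=n/4$. In particular, all data in a ball of $D(A)$ of large radius $R$ give global solutions for $s\ge n/4-c'\nu/R$.

For the second theorem we allow
$$
M=m(A^{1/2}),\qquad m(\mu)=\frac{\mu^{2s}}{g(\mu)}, \tag{1.3}
$$
where $g:[0,\infty)\to[1,\infty)$ is nondecreasing and $g(2\mu)/g(\mu)\to1$ as $\mu\to\infty$.

**Theorem 2.** *Let $\Omega$ be $\mathbb R^n$ or any smooth bounded domain. Assume (1.3) with $s=n/4$ and*
$$
\int_1^\infty\frac{d\mu}{\mu\,g(\mu)}=\infty. \tag{1.4}
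$$
*Then (1.1) has a unique global strong solution for every $u_0\in D(A)$.*

An example is $M=A^{n/4}/\log(e+A)$. Condition (1.4) is the one conjectured in [T] and established in [BMR] for Navier–Stokes.

In both theorems the solution depends continuously on $u_0$, in $C([0,T];D(A))$ for every $T$. In all cases except (b) with swirl, we also prove
$$
\sup_{t\ge0}\|u(t)\|_{D(A)}^2+\int_0^\infty\|M^{1/2}v\|_{L^2}^2\,dt<\infty. \tag{1.5}
$$
We do not prove global regularity for a fixed $s<n/4$ and all data on a bounded domain, or for all nonsymmetric data on $\mathbb R^3$. We do not claim that $1/3$ is optimal.

### Outline

Section 2 extends the local theory from $s\ge1/2$ to $s>(n-2)/4$, the whole range in which $D(A)$ is subcritical. Part (a) and the no-swirl case then follow from classical conservation laws.

The remaining results need two further arguments. Section 3 uses an exact formula for the energy flux through a resolvent cutoff to build a subcritical Lyapunov functional on any domain. Section 4 treats swirl, by bounding the flow in terms of its dissipation frequency $N$ and showing that $N^{2s}\le C_\eta N^{2/3+\eta}$ for every $\eta>0$.

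## 2. Local theory

The substitution $u(x,t)=\alpha\nu'\tilde u(x/\alpha,\nu't)$, with $\nu'=\nu\alpha^{-2s}$, preserves the form of our hypotheses. So we take $\alpha=\nu=1$. Throughout this section we assume (1.3) and
$$\frac{n-2}4<s\le\frac n4,\qquad\text{so that}\qquad \sigma_c:=1+\frac n2-2s\in[1,2).$$

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. Let $X^\sigma$ be the scale of solenoidal spaces with norms $\|a\|_\sigma=\|(1+A)^{\sigma/2}a\|$. We use the following standard facts [Te].

- $X^1=\{a\in H_0^1:\operatorname{div}a=0\}$, with inner product $(a,b)_1=\langle a,b\rangle+\langle\nabla a,\nabla b\rangle$.
- $X^2=D(A)=H^2\cap X^1$.
- $X^\sigma\hookrightarrow H^\sigma$ for all $\sigma\ge0$.

If $a,w\in X^2$, then $[a,w]$ lies in $H^1$, is divergence-free and has zero trace. Hence $[a,w]\in X^1$. The transport terms integrate to zero, so
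$$
\langle w,[a,w]\rangle=-\langle w\cdot\nabla a,w\rangle, \tag{2.1}
$$
$$
|(w,[a,w])_1|\le C\int\Big(|\nabla a|\,(|w|^2+|\nabla w|^2)+|\nabla^2a|\,|w|\,|\nabla w|\Big). \tag{2.2}
$$

Let $\kappa\in(\frac{n-2}4,s)$ and $\sigma=1+\frac n2-2\kappa\in(\sigma_c,2)$. We have the embeddings $H^{\sigma-1}\subset L^{n/(2\kappa)}$, $H^\kappa\subset L^{2n/(n-2\kappa)}$ and $H^{1+\kappa}\subset L^{n/\kappa}$. With Hölder's inequality they give
$$
\int|\nabla a|\,|w|^2\le C\|a\|_\sigma\|w\|_{H^\kappa}^2,\qquad |(w,[a,w])_1|\le C\|a\|_2\|w\|_{1+\kappa}^2. \tag{2.3}
$$
Since $g$ grows more slowly than every positive power, $\|w\|_{\kappa'}\le C(\|w\|+\|M^{1/2}w\|)$ for $\kappa<\kappa'<s$. By interpolation there is $p<\infty$ such that
$$
K\|w\|_\kappa^2\le\tfrac12\|M^{1/2}w\|^2+C(1+K)^p\|w\|^2\qquad\text{for all }K\ge0. \tag{2.4}
$$

**Proposition 3.** *Every $u_0\in X^2$ has a unique strong solution, on a time interval whose length depends only on a bound for $\|u_0\|_2$. The solution depends continuously on $u_0$. It satisfies $\partial_tu\in L^2_tX^1$ and*
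$$
\|u(t)\|_1^2+2\int_0^t\|M^{1/2}u\|_1^2=\|u_0\|_1^2, \tag{2.5}
$$
$$
\frac12\frac d{dt}\|v\|^2+\|M^{1/2}v\|^2=-\int (v\cdot\nabla u)\cdot v. \tag{2.6}
$$

*Proof. Existence.* Let $P_J$ be the spectral projection of $A$ onto $[0,J]$. Restricting $u$ and $\phi$ in (1.2) to the range of $P_J$ gives an ODE in a Hilbert space, with a bounded quadratic nonlinearity. Let $u^J$ be its solution with datum $P_Ju_0$.

Test with $v^J$ and use (2.1), (2.3) and (2.4). This gives
$$
\frac d{dt}\|v^J\|^2+\|M^{1/2}v^J\|^2\le C(1+\|v^J\|)^{p+2}.
$$
Thus $v^J$ is bounded in $L^\infty_tL^2$, and $M^{1/2}v^J$ in $L^2_tL^2$, on an interval independent of $J$. The inequality
$$
|\langle v,[u,\phi]\rangle|\le C\|u\|_2^2\|\phi\|_1 \tag{2.7}
$$
then bounds $\partial_tu^J$ in $L^2_tX^1$.

A subsequence therefore converges weakly in $X^2$, uniformly in time, and strongly in $C_tH^1$ on bounded subsets of $\Omega$. If $\phi$ has bounded spectrum, then $\phi$ and $\nabla\phi$ are bounded, and they vanish at infinity when $\Omega=\mathbb R^n$. So $[u^J,\phi]\to[u,\phi]$ in $C_tL^2$. The limit satisfies (1.2) for such $\phi$, and by density for all $\phi\in X^2$.

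*The identities.* By (2.7), any solution with these bounds belongs to $H^1_tX^1$. We may therefore test with $\phi=\chi(A)u(t)$ for any bounded Borel function $\chi$. Taking $\phi=u$ gives (2.5).

Next take $\phi=z=(1+\varepsilon(1+A))^{-1}v$. Since $v=z+\varepsilon(1+A)z$,
$$
\langle v,[u,z]\rangle=-\langle z\cdot\nabla u,z\rangle+\varepsilon(z,[u,z])_1.
$$
By the spectral theorem, both $\|z\|_\kappa^2$ and $\varepsilon\|z\|_{1+\kappa}^2$ are at most $\|v\|_\kappa^2\in L^1_t$. As $\varepsilon\to0$, we have $z\to v$ in $X^\kappa$ and $\varepsilon\|z\|_{1+\kappa}^2\to0$ for almost every $t$.

So (2.3) and dominated convergence give (2.6), integrated between any two times. In particular $\|v(t)\|$ is continuous. Together with weak continuity, this gives $u\in C_tX^2$.

*Uniqueness.* Let $w=u-\tilde u$ be the difference of two solutions. Since $[\tilde u,w]=[u,w]$,
$$
\frac12\frac d{dt}\|w\|_1^2+\|M^{1/2}w\|_1^2=(w,[u,w])_1 .
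$$
By (2.3), (2.4) and Gronwall's lemma, $\|w(t)\|_1\le C\|w(0)\|_1$.

*Continuous dependence.* Let $u_0^j\to u_0$ in $X^2$. It suffices to treat one local existence interval and iterate. The last estimate and interpolation give $u^j\to u$ in $C_tX^\sigma$ and $v^j\to v$ in $L^2_tX^\kappa$. Hence the right sides of (2.6) converge in $L^1_t$.

If $t_j\to t$, lower semicontinuity of the dissipation gives $\limsup\|v^j(t_j)\|\le\|v(t)\|$. Since $v^j(t_j)\rightharpoonup v(t)$, the convergence is strong. ∎

Let $[0,T^*)$ be the maximal interval of existence.

**Lemma 4.** *If $K=\sup_{t<T^*}\|u(t)\|_\sigma<\infty$ for some $\sigma>\sigma_c$, then $T^*=\infty$ and (1.5) holds.*

*Proof.* We may assume $\sigma<2$, and take the corresponding $\kappa$. Write $v=v_l+v_h$ with $v_l=P_1v$. Since $s\le n/4$, the Sobolev inequality gives
$$
\int|\nabla u||v_l|^2\le\|\nabla u\|\,\|v_l\|_{L^4}^2\le CK\|A^{n/8}v_l\|^2\le CK\|M^{1/2}u\|_1^2.
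$$
Since $(1+\mu^2)^\kappa/m(\mu)\to0$ at infinity, (2.3) gives
$$
\int|\nabla u||v_h|^2\le CK\|v_h\|_\kappa^2\le\tfrac14\|M^{1/2}v\|^2+C_K\|M^{1/2}u\|_1^2.
$$
Therefore (2.6) yields $\frac d{dt}\|v\|^2+\|M^{1/2}v\|^2\le C_K\|M^{1/2}u\|_1^2$. The right side is integrable on $[0,T^*)$ by (2.5). Proposition 3 now continues the solution for all time. ∎

On $\mathbb R^n$, write $\Lambda=(-\Delta)^{1/2}$ and $H^\infty=\bigcap_kH^k$.

**Lemma 5.** *If $\Omega=\mathbb R^n$ and $M=A^s$, then $u\in C^1((0,T^*);H^k)$ for every integer $k\ge1$, and*
$$
\frac d{dt}\|v\|_{H^k}^2+2\|\Lambda^sv\|_{H^k}^2\le C_k\|\nabla u\|_{L^\infty}\|v\|_{H^k}^2. \tag{2.8}
$$

*Proof.* The following computation applies to smooth solutions. It also applies to $u^J$, because $P_J$ commutes with derivatives.

Apply $\partial^\beta$, $|\beta|\le k$, and pair with $\partial^\beta v$. The term $u\cdot\nabla\partial^\beta v$ and the gradient $\partial^\beta\sum_ju_j\nabla u_j$ drop out. Every other nonlinear term is a product $\nabla^i(\nabla u)\,\nabla^j(\nabla u)$ with $i+j\le k+1$. The Hölder and Gagliardo–Nirenberg inequalities bound the left side of (2.8) by
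$$
C\|\nabla u\|_{L^{p_1}}\|u\|_{W^{k+2,p_2}}^2,\qquad \frac1{p_1}+\frac2{p_2}=1.
$$

First use this for $u^J$, with $p_1=n/(2\kappa)$. On the local existence interval $\|v^J\|\le C$, so the bound is at most $C\|v^J\|_{H^{k+\kappa}}^2$. Interpolation between $L^2$ and $H^{k+s}$ shows that $y=\|v^J\|_{H^k}^2$ satisfies $y'+cy^{1+s/k}\le C$. Hence $y(t)\le C(1+t^{-k/s})$, uniformly in $J$.

Passing to the limit, restarting at later times and using the equation gives the asserted smoothness. Then $(p_1,p_2)=(\infty,2)$ gives (2.8). ∎

**Proof of Theorem 1(a).** For $t>0$, the scalar $q=\operatorname{curl}v$ is smooth and solves $\partial_tq+u\cdot\nabla q+\Lambda^{2s}q=0$. So $\|q(t)\|$ is nonincreasing on $(0,T^*)$. By Plancherel's theorem, $\|u\|_2^2\le\|u\|_1^2+\|q\|^2$. Thus $\|u\|_2$ is bounded on $[0,T^*)$, and Lemma 4 applies. ∎

## 3. General domains: Theorems 1(c) and 2

### The energy flux

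Let $I_0=[0,2)$, and $I_j=[2^j,2^{j+1})$ for $j\ge1$. Put
$$
e_j=\|\mathbf 1_{I_j}(A^{1/2})u\|_1,\qquad \chi_k(\mu)=\frac{\mu^2}{4^k+\mu^2},\qquad F_k=(u,\chi_k(A^{1/2})u)_1 .
$$

**Lemma 6.** *There is a constant $C=C(\Omega)$ such that, for all $k\ge0$,*
$$
\frac12F_k'+\|(m\chi_k)^{1/2}(A^{1/2})u\|_1^2\le CG_kF_k,\qquad G_k=\sum_{j\le k}2^{jn/2}e_j+2^{kn/2}\sup_{j>k}e_j .
$$

*Proof.* Let $\lambda=2^k$, $h=\chi_k(A^{1/2})u$ and $l=u-h$. Then $Al=\lambda^2h$. By (1.2), the left side equals $\langle v,[u,h]\rangle=\langle v,[l,h]\rangle$.

Substitute $v=(1+A)h+\lambda^2h+l$ and use (2.1). This gives the exact formula
$$
\langle v,[u,h]\rangle=(h,[l,h])_1-\lambda^2\langle h\cdot\nabla l,h\rangle-\langle l\cdot\nabla l,h\rangle. \tag{3.1}
$$
The same substitution gives
$$
F_k=\langle v,h\rangle=\|h\|_1^2+\lambda^2\|h\|^2+\lambda^{-2}\|\nabla l\|^2 .
$$
In particular, $\|h\|_{L^4}\le C\|h\|^{1-n/4}\|\nabla h\|^{n/4}\le C\lambda^{n/4-1}F_k^{1/2}$. By (2.2) and (3.1),
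$$
|\langle v,[u,h]\rangle|\le C\big(\|l\|_{W^{1,\infty}}+\lambda^{n/4-1}\|\nabla^2l\|_{L^4}\big)F_k .
$$

Let $l_j=\mathbf 1_{I_j}(A^{1/2})l$. Then $\|l_j\|_1\le\min(1,4^{k-j})e_j$, and $\|l_j\|_{H^i}\le C2^{j(i-1)}\|l_j\|_1$ for $i=1,2,3$. The Gagliardo–Nirenberg inequalities give
$$
\|l_j\|_{W^{1,\infty}}\le C2^{jn/2}\|l_j\|_1,\qquad \|\nabla^2l_j\|_{L^4}\le C2^{j(1+n/4)}\|l_j\|_1 .
$$
Summing over $j$ proves the lemma. The sums over $j>k$ converge geometrically because $n<4$. ∎

### The Lyapunov functional

Let $\epsilon=\frac n2-2s\in[0,\frac18]$, and fix $\delta\in(0,\frac1{40}]$. By the assumption on $g$, there is $C_0$ such that
$$g(2^k)\le C_02^{(k-j)/20}g(2^j)\qquad(0\le j\le k).$$
If $g\equiv1$, take $C_0=1$. In the rest of this section, the constants $C$ and $C_1$ depend only on $\Omega$ and $C_0$. In particular they do not depend on $\epsilon$ or $\delta$.

Define
$$
\rho_k=\frac{2^{-k(\epsilon+\delta)}}{g(2^k)},\qquad R_k=\sum_{i\ge k}\rho_i,\qquad a_k=R_{k+1}^{-2}-R_k^{-2}.
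$$
For $j\le k$ we have
$$
1\le\rho_j/\rho_k\le C_02^{(k-j)/5},\qquad 1\le R_j/R_k\le C_02^{(k-j)/5}, \tag{3.2}
$$
where the second pair of inequalities follows by summing shifts of the first. Hence
$$
0<a_k\le2\rho_kR_{k+1}^{-3}\le C\rho_kR_k^{-3}. \tag{3.3}
$$

Set
$$
\Phi=R_0^{-2}+\sum_{k\ge0}a_k\chi_k,\qquad Y=\|\Phi^{1/2}(A^{1/2})u\|_1^2,\qquad D=\|(m\Phi)^{1/2}(A^{1/2})u\|_1^2 .
$$
Let $\mu\in I_j$. Then $\frac12\le\chi_k(\mu)\le1$ for $k<j$, and $\chi_k(\mu)\le4^{j+1-k}$ for $k\ge j$. By telescoping and (3.2),
$$
\tfrac12R_j^{-2}\le\Phi(\mu)\le CR_j^{-2}\le CR_0^{-2}(1+\mu^2). \tag{3.4}
$$
So $Y$ is continuous and $D$ is locally integrable on $[0,T^*)$.

By (3.4), $e_j\le(2Y)^{1/2}R_j$. Then (3.2) gives $G_k\le CY^{1/2}2^{kn/2}R_k$. By (3.3),
$$
a_kG_k\le CY^{1/2}d_k,\qquad d_k:=2^{kn/2}\rho_kR_k^{-2}\le m(2^k)R_k^{-2}.
$$
Again by (3.2),
$$
d_k\le C2^{-(j-k)(n/2-1/5)}d_j\quad(k\le j),\qquad d_k\le C2^{(k-j)(n/2+2/5)}d_j\quad(k\ge j).
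$$
We have $\frac n2+\frac25<2$, and $\min(1,\mu^2)\,m(2^j)\le Cm(\mu)$ on $I_j$. It follows that, for $\mu\in I_j$,
$$
\sum_kd_k\chi_k(\mu)\le C\min(1,\mu^2)\,d_j\le Cm(\mu)\Phi(\mu).
$$
Hence $\sum_ka_kG_kF_k\le CY^{1/2}D$.

Now integrate Lemma 6 in time, multiply by $a_k$ and sum over $k$. Adding $R_0^{-2}$ times the energy identity, we obtain
$$
Y(t_2)+2\int_{t_1}^{t_2}\big(1-C_1Y^{1/2}\big)D\,dt\le Y(t_1)\qquad(0\le t_1<t_2<T^*). \tag{3.5}
$$

Suppose that $Y(0)<C_1^{-2}$. By continuity, (3.5) shows that $Y$ is nonincreasing. Since $g\ge1$, we have $R_j\le C_\delta2^{-j(\epsilon+\delta)}$. So (3.4) gives
$$\|u(t)\|_{\sigma_c+\delta}^2\le C_\delta Y(0),$$
and Lemma 4 yields global existence and (1.5). It remains to arrange $Y(0)<C_1^{-2}$ for some $\delta$.

**Proof of Theorem 1(c).** Here $g\equiv1$, so
$$R_j^{-1}=(1-2^{-(\epsilon+\delta)})2^{j(\epsilon+\delta)}\le(\epsilon+\delta)2^{j(\epsilon+\delta)}.$$
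By (3.4), $Y(0)\le C(\epsilon+\delta)^2\|u_0\|_{\sigma_c+\delta}^2$. As $\delta\to0$, this bound tends to $C\epsilon^2\|u_0\|_{\sigma_c}^2$. That limit is below $C_1^{-2}$ if the constant $c$ in the theorem is small enough. ∎

**Proof of Theorem 2.** Here $\epsilon=0$. Condition (1.4) says that $\sum_k1/g(2^k)=\infty$, so $R_0\to\infty$ as $\delta\to0$. By (3.4), $Y(0)\le CR_0^{-2}\|u_0\|_2^2\to0$. ∎

## 4. Axisymmetric flows: Theorem 1(b)

Now $\Omega=\mathbb R^3$, with cylindrical coordinates $(r,\theta,z)$. Norms and integrals are over $\mathbb R^3$ unless stated otherwise.

We borrow three standard devices from the axisymmetric Navier–Stokes theory (see [UY, HLL]): the angular vorticity divided by $r$, the maximum principle for the angular momentum, and the lifting to five dimensions. Lemma 8 is in the spirit of the inequalities of Feng and Šverák [FS].

### 4.1. Preliminaries

Let $\mathcal A$ be the space of axisymmetric scalars $\phi$ with $r\phi\,e_\theta\in H^\infty$. If $a\in H^\infty$ is an axisymmetric field, then $a^\theta e_\theta$ is its odd part under reflection in a plane containing the axis. Hence $a^\theta/r\in\mathcal A$. Applying this to $e_z\times a$ shows that $a^r/r\in\mathcal A$.

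For $\phi\in\mathcal A$,
$$
\phi(x)=\int_0^1\tau\,\big(\operatorname{curl}(r\phi e_\theta)\big)_3(\tau x_1,\tau x_2,z)\,d\tau.
$$
By Minkowski's inequality,
$$
\|\nabla^k\phi\|_{L^p}\le C\|\nabla^{k+1}(r\phi e_\theta)\|_{L^p}\qquad(k\ge0,\ 1<p\le\infty). \tag{4.1}
$$
In particular $\mathcal A\subset H^\infty(\mathbb R^3)$.

We have $-\Delta(r\phi e_\theta)=r(\mathcal L\phi)e_\theta$, where
$$
\mathcal L=-\partial_r^2-\frac3r\partial_r-\partial_z^2=-\Delta-\frac2r\partial_r .
$$
This is the operator $-\Delta_{\mathbb R^5}$ on functions of $(r,z)=(|y|,z)$, $y\in\mathbb R^4$. Up to a constant, $\phi\mapsto r\phi e_\theta$ is an isometry from such functions in $L^2(\mathbb R^5)$ into $L^2(\mathbb R^3)$. By Bochner's identity [SW, Ch. IV, §3], it intertwines functions of the two Laplacians. Thus $\mathcal A\subset H^\infty(\mathbb R^5)$, and
$$\Lambda^{2s}(r\phi e_\theta)=r(\mathcal L^s\phi)e_\theta,\qquad \mathcal L^s=(-\Delta_{\mathbb R^5})^s.$$

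We also use the two-dimensional Hardy inequality, applied in each plane $z=\text{const}$, and its dual:
$$
\|r^{-\beta}\phi\|\le C\|\Lambda^\beta\phi\|,\qquad \|\Lambda^{-\beta}\phi\|\le C\|r^\beta\phi\|\qquad(0\le\beta<1). \tag{4.2}
$$

**Lemma 7.** *For $\phi\in\mathcal A$ and $0<s<1$:*

1. *$\langle\mathcal L\phi,\phi\rangle\ge\|\nabla\phi\|^2$, and $\|\Delta\phi\|\le\|\mathcal L\phi\|\le\|(1+\mathcal L)\phi\|$.*
2. *$\langle\mathcal L^s\phi,\phi\rangle\ge\|\Lambda^s\phi\|^2$.*
3. *$\langle\mathcal L^s\phi,(r^{2s}+r^2)\phi\rangle\ge c_s\|\phi\|^2$, with $c_s>0$.*

*Proof.* (1) Integration by parts gives
$$
-\langle r^{-1}\phi_r,\phi\rangle=\pi\int\phi(0,z)^2dz,\qquad
\langle r^{-1}\phi_r,\Delta\phi\rangle=\|r^{-1}\phi_r\|^2+\pi\int\phi_z(0,z)^2dz .
$$
Both quantities are nonnegative, and the three inequalities follow.

(2) For $\tau>0$, let $\psi=(1+\tau\mathcal L)^{-1}\phi\in\mathcal A$. By (1),
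$$
\langle\phi-\psi,\phi\rangle=\|\phi-\psi\|^2+\tau\langle\mathcal L\psi,\psi\rangle
\ge\|\phi-\psi\|^2+\tau\|\nabla\psi\|^2
\ge\int\frac{\tau|k|^2}{1+\tau|k|^2}|\hat\phi(k)|^2dk .
$$
The last step minimizes over $\hat\psi(k)$ at each frequency. Now integrate against $\tau^{-1-s}d\tau$, and use $x^s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\tau x}{1+\tau x}\tau^{-1-s}d\tau$ on both sides. The integral of $\phi-\psi$ converges in $L^2$ by (4.1).

(3) Integrals over $\mathbb R^3$ are integrals over $\mathbb R^5$ with the weight $(\pi r^2)^{-1}$. So the term with $r^2$ is nonnegative.

For the other term, use the Córdoba–Córdoba inequality $2\phi\,\mathcal L^s\phi\ge\mathcal L^s(\phi^2)$ on $\mathbb R^5$ [CC], and the Riesz formula
$$
(-\Delta_{\mathbb R^4})^s|y|^{2s-2}=4^s\frac{\Gamma(1+s)}{\Gamma(1-s)}\,|y|^{-2}.
$$
Since $\phi^2\in W^{k,1}(\mathbb R^5)$ for all $k$, we may integrate first in $z$ and then apply this formula. We obtain
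$$
2\int_{\mathbb R^5}r^{2s-2}\phi\,\mathcal L^s\phi\ge\int_{\mathbb R^5}r^{2s-2}\mathcal L^s(\phi^2)=4^s\frac{\Gamma(1+s)}{\Gamma(1-s)}\int_{\mathbb R^5}r^{-2}\phi^2 .\qquad∎
$$

Let $\Delta_j$, $j\ge0$, be radial inhomogeneous Littlewood–Paley projections.

**Lemma 8.** *Every axisymmetric field $a\in H^\infty$ satisfies*
$$
\|r^{1/2}a\|_{L^\infty}\le C\|a\|_{H^{1+s}},\qquad \|a\|_{L^\infty}^2\le C\|a\|\,\|r^{-1}\Delta a\|.
$$

*Proof.* Let $x$ be at distance $r_0$ from the axis, and let $B=B(x,\ell)$. The interior elliptic estimate gives
$$
|a(x)|\le C\big(\ell^{-3/2}\|a\|_{L^2(B)}+\ell^{1/2}\|\Delta a\|_{L^2(B)}\big).
$$
There are at least $c(\ell+r_0)/\ell$ disjoint rotated copies of $B$, and $r\le\ell+r_0$ on $B$. With $d=\ell(\ell+r_0)^{1/2}$, we therefore get
$$
|a(x)|\le Cd^{-1}\big(\|a\|+\ell^2\|\Delta a\|\big),\qquad |a(x)|\le C\big(d^{-1}\|a\|+d\,\|r^{-1}\Delta a\|\big).
$$
Apply the first bound to $\Delta_ja$ with $\ell=2^{-j}$. It gives $r_0^{1/2}|\Delta_ja(x)|\le C2^j\|\Delta_ja\|$, and summing over $j$ proves the first claim. Optimizing the second bound over $d\in(0,\infty)$ proves the second. ∎

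### 4.2. The equations

By uniqueness, axisymmetry is preserved, and so is the absence of swirl, which is a reflection symmetry. By Lemma 5, $u(t)\in H^\infty$ for $0<t<T^*$. Put $\omega=\operatorname{curl}u$, $q=\operatorname{curl}v$, and
$$
b=v^\theta e_\theta,\quad f=\frac{v^\theta}r,\quad \xi=\frac{q^\theta}r,\quad \zeta=\frac{\omega^\theta}r,\quad U=\frac{u^r}r,\quad W=\frac{u^\theta}r .
$$
The five scalars belong to $\mathcal A$, and $|U|\le|\nabla u|$.

The curl of (1.1) is $\partial_tq+[u,q]+\Lambda^{2s}q=0$. The angular components of (1.1) and of its curl are
$$
\partial_tf+u\cdot\nabla f+2Uf+\mathcal L^sf=0, \tag{4.3}
$$
$$
\partial_t\xi+u\cdot\nabla\xi+\mathcal L^s\xi=q\cdot\nabla W=\operatorname{div}Q,\qquad Q=b\times\nabla W. \tag{4.4}
$$
From $v=(1-\Delta)u$ and $-\Delta u=\operatorname{curl}\omega$ we also have
$$
u^\theta e_\theta=(1-\Delta)^{-1}b,\qquad (1+\mathcal L)\zeta=\xi,\qquad \mathcal LU=-\partial_z\zeta. \tag{4.5}
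$$

### 4.3. Proof of Theorem 1(b)

Let $1/3<s\le3/4$, and suppose that $T^*<\infty$. Fix $t_0\in(0,T^*)$. For $T\in(t_0,T^*)$, define $N\ge2$ and $Z\ge1$ by
$$
N^{2s}=4+\sup_{[t_0,T]}\|\nabla u\|_{L^\infty},\qquad Z=1+\sup_{[t_0,T]}\|\xi\|.
$$
All estimates below hold on $[t_0,T]$. Constants may depend on $s$, $u_0$, $t_0$ and $T^*$, but not on $T$. By (2.5),
$$
u\in L^\infty(0,T^*;H^1)\cap L^2(0,T^*;H^{1+s}). \tag{4.6}
$$

**Step 1. Each derivative costs one power of $N$:**
$$
\|v\|_{H^k}\le C_kN^{k+1}\qquad(k\ge1). \tag{4.7}
$$

Let $y=\|v\|_{H^k}^2$ and $B\ge1$. Splitting at frequency $BN$ and using (2.5) gives
$$\|\Lambda^sv\|_{H^k}^2\ge(BN)^{2s}\big(y-C(BN)^{2k+2}\big).$$
For $B$ large, depending only on $k$ and $s$, inequality (2.8) becomes $y'\le-N^{2s}(y-CN^{2k+2})$. Hence $y\le\max\{y(t_0),CN^{2k+2}\}$, which proves (4.7).

**Step 2. A pointwise bound on the swirl:**
$$
|b|\le C(1+r^{-1}). \tag{4.8}
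$$

Let $\gamma(t)=\sup_x\min(1,r^2)|U|$. Then $\gamma\le\|r^{1/2}u\|_{L^\infty}$. So $\gamma\in L^1(t_0,T^*)$, by Lemma 8 and (4.6).

We use the barrier $\Psi=r^{-2}+(1+r^2)^{-1/2}$. Both summands are superharmonic on $\mathbb R^4$, so $e^{\tau\Delta_{\mathbb R^5}}\Psi\le\Psi$. Also
$$
0\le r\Psi'+2\Psi\le2(1+r^2)^{-1/2}\le2\min(1,r^2)\,\Psi .
$$
The quotient $f/\Psi$ vanishes on the axis. It is bounded in absolute value by $|f|+|b|$, so it tends to zero at spatial infinity, uniformly on $[t_0,T]$.

Suppose that $\exp\big(-\int_{t_0}^t(2\gamma+1)\big)f/\Psi$ attains a positive maximum over $[t_0,T]\times\mathbb R^3$ at a time $t>t_0$. At that time, a positive multiple of $\Psi$ touches $f$ from above. At the contact point,
$$
\partial_tf\ge(2\gamma+1)f,\qquad u\cdot\nabla f+2Uf=\frac f\Psi\,U\,(r\Psi'+2\Psi)\ge-2\gamma f,
$$
and
$$
\mathcal L^sf=c\int_0^\infty\big(f-e^{\tau\Delta_{\mathbb R^5}}f\big)\tau^{-1-s}d\tau\ge0 .
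$$
These inequalities contradict (4.3). The same argument applies to $-f$. Hence $|f|\le C\Psi$, which gives (4.8).

**Step 3. The radial velocity:**
$$
\int_{t_0}^T\|U\|_{H^1}^2\,dt\le CZ^{1/2}. \tag{4.9}
$$

By (4.5) and Lemma 7(1), $\|\nabla U\|\le\|\zeta\|$ and $\|\Delta\zeta\|\le\|\xi\|$. By (4.2),
$$\|\Lambda^{-2/3}\zeta\|\le C\|r^{-1/3}\omega^\theta\|\le C\|u\|_{H^{4/3}}.$$
Interpolation gives
$$
\|\zeta\|^2\le\|\Lambda^{-2/3}\zeta\|^{3/2}\|\Delta\zeta\|^{1/2}\le C\|u\|_{H^{4/3}}^{3/2}Z^{1/2}.
$$
Since $\|U\|\le\|\nabla u\|$ and $s>1/3$, the claim follows from (4.6).

**Step 4. An integral bound on the swirl:**
$$
\int_{t_0}^T\|b\|_{L^4}^4\,dt\le CN^{2s}Z^{1/2}. \tag{4.10}
$$

Let $\varpi=r^{2s}+r^2$ and $E=\int\varpi f^2$. This is finite because $f,b\in L^2$. Multiply (4.3) by $\varpi f$ and integrate. Using Lemma 7(3) and $u\cdot\nabla\varpi=Ur\varpi'$, we get
$$
\frac12E'+c_s\|f\|^2\le2\int|U|\varpi f^2\le2\gamma E+4\int_{r<1}|U|r^{2s}f^2 .
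$$
For $r<1$, (4.8) gives $f^2\le Cr^{-4/3}|f|^{4/3}$. By Young's inequality, the last term is at most
$$
\frac{c_s}2\|f\|^2+C\int_{r<1}|U|^3r^{6s-4}.
$$
Because $s>1/3$, the exponent $\beta=\max(2-3s,0)$ is less than $1$. So (4.2) gives
$$
\int_{r<1}|U|^3r^{6s-4}\le\|U\|_{L^\infty}\|r^{-\beta}U\|^2\le CN^{2s}\|U\|_{H^1}^2 .
$$
Gronwall's lemma and (4.9) now yield
$$\sup_{[t_0,T]}E+\int_{t_0}^T\|f\|^2dt\le CN^{2s}Z^{1/2}.$$
Finally, (4.8) gives $\|b\|_{L^4}^4\le C(\|b\|^2+\|f\|^2)\le C(E+\|f\|^2)$. This proves (4.10).

**Step 5. The angular vorticity.** For every $\eta>0$,
$$
Z^{1/2}\le C_\eta N^{2(1+\eta)/3}. \tag{4.11}
$$

Multiply (4.4) by $\xi$ and use Lemma 7(2). Since $|\langle\xi,\operatorname{div}Q\rangle|\le\|\Lambda^s\xi\|\,\|\Lambda^{1-s}Q\|$, we obtain
$$
\frac d{dt}\|\xi\|^2\le\|\Lambda^{1-s}Q\|^2. \tag{4.12}
$$
By (4.1), (4.5) and the Calderón–Zygmund inequality,
$$\|\nabla W\|_{L^4}\le C\|b\|_{L^4},\qquad \|\nabla W\|_{H^k}\le C\|b\|_{H^k}\le C\|v\|_{H^k}.$$
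Hölder's inequality, the standard product estimate in $H^k$, and (4.7) then give
$$
\|Q\|^2\le C\|b\|_{L^4}^4,\qquad \|Q\|_{H^k}\le C\|v\|_{H^2}\|v\|_{H^k}\le C_kN^{k+4}.
$$

Split $Q$ at frequency $L=N^{1+\eta}$, and choose $k$ with $(1+\eta)(k-1)\ge k+4$. Then
$$
\|\Lambda^{1-s}Q\|\le L^{1-s}\|Q\|+CL^{1-k}\|Q\|_{H^k}\le CL^{1-s}\|b\|_{L^4}^2+C_\eta .
$$
Integrating (4.12) and using (4.10),
$$
Z^2\le C_\eta\big(1+N^{2(1+\eta)(1-s)}N^{2s}Z^{1/2}\big)\le C_\eta N^{2(1+\eta)}Z^{1/2}.
$$
This is (4.11).

**Step 6. A logarithmic bound of Beale–Kato–Majda type** [BKM]:
$$
\|\nabla u\|_{L^\infty}\le CZ^{1/2}\log N. \tag{4.13}
$$

Apply Lemma 8 to $a=\omega^\theta e_\theta$. Here $\|a\|\le C$ and $\|r^{-1}\Delta a\|=\|\mathcal L\zeta\|\le\|\xi\|$. So $\|\omega^\theta\|_{L^\infty}\le CZ^{1/2}$.

The field $u-u^\theta e_\theta$ is divergence-free, and its curl is $\omega^\theta e_\theta$. Also, (4.8) gives $\|\Delta_jb\|_{L^\infty}\le C2^j$, because $1/r$ is locally integrable in the plane. By (4.5), for $j\ge1$,
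$$
\|\Delta_j\nabla u\|_{L^\infty}\le C\|\omega^\theta\|_{L^\infty}+C2^{-j}\|\Delta_jb\|_{L^\infty}\le CZ^{1/2}.
$$
We use this for the $O(\log N)$ indices $j\geq1$ with $2^j\le N^4$. The term $j=0$ is bounded by the energy. For the remaining indices, Bernstein's inequality and (4.7) give
$$
\sum_{2^j>N^4}\|\Delta_j\nabla u\|_{L^\infty}\le C\sum_{2^j>N^4}2^{-j/2}\|u\|_{H^3}\le C .
$$
This proves (4.13).

**Conclusion.** By (4.11), (4.13) and the definition of $N$,
$$
N^{2s}\le C_\eta N^{2(1+\eta)/3}\log N .
$$
Choose $\eta$ with $(1+\eta)/3<s$. Then $N$ is bounded independently of $T$. By (4.7), $\|u\|_2$ is bounded on $[0,T^*)$. Lemma 4 gives $T^*=\infty$, a contradiction.

**The case without swirl.** Let $1/4<s\le3/4$ and $b\equiv0$. Then $Q=0$, so (4.12) gives $Z\le1+\|\xi(t_0)\|$. Steps 2–5 are not needed, and Steps 1 and 6 hold with constants independent of $T^*$. They give $N^{2s}\le C\log N$. So $N$ is bounded, and (4.7) and Lemma 4 give global existence and (1.5). ∎
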